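\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The hexagon minimizes nonlocal perimeters]{The regular hexagon minimizes nonlocal perimeters among lattice tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regular hexagon minimizes every nonlocal perimeter with a radial nonincreasing kernel, among all measurable fundamental domains of all planar lattices of given volume. If the kernel is strictly decreasing, it is the only minimizer. The result covers the fractional perimeters of every order $s\in(0,1)$, and answers a question of Cesaroni, Fragal\`a and Novaga, who proved that minimizers exist and that the hexagon is optimal among convex tiles.
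\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the honeycomb theorem of Hales \cite{hales}, regular hexagons divide the plane into cells of equal area with the least possible perimeter. It is natural to ask whether they remain optimal when the length of the boundary of a cell $E$ is replaced by a nonlocal perimeter
\[
\Per_K(E):=\int_E\int_{\R^2\setminus E}K(z-z')\,dz\,dz'.
\]
In this paper we answer this question for lattice tilings.

Given a lattice $G\subset\R^2$, we denote by $\D_G$ the class of its {\it fundamental domains}, that is, of the measurable sets $D$ with $\sum_{g\in G}\chi_{D+g}=1$ almost everywhere. We write $\G_m$ for the family of lattices whose fundamental domains have area $m$, and we study the problem
\begin{equation}\label{iso}
\inf_{G\in\G_m}\ \inf_{D\in\D_G}\Per_K(D).
\end{equation}
The competitors need not be convex, connected or bounded.

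Cesaroni, Fragal\`a and Novaga \cite{cfn} proved that \eqref{iso} has a solution, in every dimension, for large classes of singular and of integrable kernels; see \cite{cnparti} for a fixed lattice and for regularity. In the plane they showed that the regular hexagon is optimal among {\it convex} tiles (see \cite[Section 5]{cfn}, and \cite{note} for the complete proof), and they asked whether convexity can be removed. Our main result shows that it can.

\begin{theorem}\label{main}
Let $K(z)=k(|z|)$, with $k$ nonnegative and nonincreasing, and assume that $\min\{1,|z|\}K(z)\in L^1(\R^2)$. Let $H$ be a regular hexagon of area $m$. Then
\[
\Per_K(D)\ge \Per_K(H)\qquad\text{for every $G\in\G_m$ and every $D\in\D_G$.}
\]
If $k$ is strictly decreasing on $(0,\operatorname{diam}H)$, equality holds only if $D$ is a regular hexagon, up to a null set.
\end{theorem}

In particular, the theorem applies to Gaussian kernels and to $K(z)=|z|^{-2-s}$ for every $s\in(0,1)$. For comparison, the classification of the singular cones of planar fractional clusters in \cite{cnclusters} requires $s$ to be close to $1$. Moreover, for some radial nonincreasing kernels the regular hexagon is not optimal even among hexagons of given area \cite{BBF}.

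We deduce Theorem \ref{main} from the corresponding statement for the energies
\[
J_r(E):=\big|\{(z,z')\in E\times E\ :\ |z-z'|<r\}\big|,\qquad r>0 .
\]

\begin{theorem}\label{dist}
Let $H$ be a regular hexagon of unit area. Then $J_r(D)\le J_r(H)$ for every $r>0$, every $G\in\G_1$ and every $D\in\D_G$.
\end{theorem}

In other words, the distance between two random points of a lattice tile is stochastically smallest for the regular hexagon.

As in \cite{cfn,note}, we start from a Steiner symmetrization in the direction of a lattice vector. The difficulty is that the symmetral of a nonconvex tile need not be a tile. It is one when the domain meets at most two consecutive lines in each family of equivalent lines, and in that case the idea of \cite{cfn,note} can be adapted (Proposition \ref{tworow}). In general we keep only a linear identity for the lengths of the sections, and we solve the resulting relaxed problem by two different methods.

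For $r\ge 4/7$, the first variation and the Riesz inequality give a pointwise lower bound for the potential of an almost optimal set. This bound forces the set into the situation of Proposition \ref{tworow}. For $r\le4/7$ we use an explicit linear bound, in the spirit of nonlocal calibrations \cite{cabre,pagliari}. Its remainder is not convex, and is not pointwise nonnegative where the set is thin. We show that its integral is nonnegative by a variational argument. All the decimal numbers in the paper are bounds for explicit elementary expressions, and can be checked with a pocket calculator.

\smallskip

The plan of the paper is the following. In Section \ref{sec:prel} we introduce the relaxed problem and estimate the energy of the hexagon. Theorem \ref{dist} is proved in Section \ref{sec:large} for large radii, and in Section \ref{sec:small} for small radii. In Section \ref{sec:general} we prove Theorem \ref{main} and comment on its scope.

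\section{Fundamental domains, profiles and symmetrization}\label{sec:prel}

Sets are identified up to null sets. We denote by $H$ and $B$ the regular hexagon and the disk of unit area centered at the origin. The side of $H$ and the radius of $B$ are
\[
R_0=\big(\tfrac{2}{3\sqrt3}\big)^{1/2}=0.62040\ldots,\qquad R=\pi^{-1/2}=0.56418\ldots,
\]
and we set $a_0=\sqrt3R_0=1.0745\ldots$ and $b_0=1/a_0=0.93060\ldots$ We write $\J_K(E,F)=\int_E\int_FK(z-z')\,dz\,dz'$ and $\J_K(E)=\J_K(E,E)$, and we use $J_r(E,F)$ in the same way for $K=\chi_{B_r}$.

We need two classical tools. The first one is the Riesz inequality \cite[Theorems 3.7 and 3.9]{LL}. If $K\geq 0$ is bounded, radial and nonincreasing, in any dimension, then $\J_K(E,F)$ does not decrease when $E,F$ are replaced by concentric balls of the same measures. If $K$ is strictly decreasing and the measures are positive and finite, it increases unless $E,F$ are already concentric balls. Applying this on pairs of parallel lines, we see that Steiner symmetrization does not decrease $\J_K(E)$. For strictly decreasing $K$ it increases $\J_K(E)$, unless $E$ is a translate of its symmetral.

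The second one is Ekeland's principle \cite{ekeland}. If $\Phi$ is continuous and bounded below on a complete metric space, then for every $u_0$ and $\eps>0$ there is $u$ such that $\Phi(u)\le\Phi(u_0)$ and $\Phi(v)\ge\Phi(u)-\eps\operatorname{dist}(u,v)$ for all $v$.

\subsection{The relaxed problem}

\begin{definition}
Let $a>0$ and $b=1/a$. A {\it profile} is a function in the class
\[
\mathcal L_a:=\Big\{\ell\in L^1(\R;[0,a])\ :\ \sum_{j\in\Z}\ell(y+jb)=a\ \text{ for a.e. }y\Big\}.
\]
We set $A=a/2$, and we associate with $\ell$ the nonincreasing {\it height function} $h(x)=\frac12|\{\ell>2x\}|$, $x\in(0,A)$, and the sets
\[
E_\ell:=\{(x,y):|x|<\ell(y)/2\},\qquad E^h:=\{(x,y):|x|<A,\ |y|<h(|x|)\}.
\]
\end{definition}

Both sets have area $ab=1$, and $E^h$ is the vertical Steiner symmetral of $E_\ell$.

Let $G\in\G_1$ and $D\in\D_G$, and choose coordinates in which a given primitive vector of $G$ is $(a,0)$. The second coordinates of the points of $G$ then form the group $b\Z$. Integrating $\sum_g\chi_{D+g}=1$ over $x\in(0,a)$, we find that the length $\ell(y)$ of the horizontal section of $D$ belongs to $\mathcal L_a$. The horizontal symmetral of $D$ is $E_\ell$. A shortest nonzero vector of $G$ has length at most $a_0$, by Hermite's bound. Hence Theorem \ref{dist} follows once we prove that
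\begin{equation}\label{goal}
J_r(E_\ell)\le J_r(H)\qquad\text{for all }a\le a_0\text{ and }\ell\in\mathcal L_a .
\end{equation}

\begin{lemma}\label{height}
The height function of $\ell\in\mathcal L_a$ satisfies
\begin{equation}\label{R}
\int_0^\sigma h+\int_{A-\sigma}^Ah\ge b\sigma\qquad\text{for }0\le\sigma\le A/2,
\end{equation}
with equality for $\sigma=A/2$. If $\ell$ vanishes outside an interval of length $2b$, then
\begin{equation}\label{tile}
h(x)+h(A-x)=b\qquad\text{for a.e. }x\in(0,A).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{R} equals $\frac14\int_\R q(\ell)\,dy$, where $q(l)=\min\{l,2\sigma\}+(l-a+2\sigma)_+$. So it is enough to show that $\sum q(l_j)\ge4\sigma$ if $l_j\ge0$ and $\sum l_j=a$. Let $l$ be the largest term. If $l\le2\sigma$, the sum is at least $a\ge4\sigma$. Otherwise it is at least $2\sigma+(l-a+2\sigma)_++\min\{a-l,2\sigma\}=4\sigma$. Equality for $\sigma=A/2$ means that $|E^h|=ab$.

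If $\ell$ vanishes outside $(-b,b)$, then $\ell(y)+\ell(y-b)=a$ on $(0,b)$. Thus $\ell$ and $a-\ell$ are equimeasurable on $(-b,b)$, which gives \eqref{tile}.
\end{proof}

\begin{proposition}\label{tworow}
Let $a>0$, and let $\ell\in\mathcal L_a$ vanish outside an interval of length $2b$. If $K$ is bounded, integrable, radial and strictly decreasing, then $\J_K(E_\ell)\le\J_K(H)$, with equality only if $E_\ell$ is a regular hexagon. Moreover, $J_r(E_\ell)\le J_r(H)$ for every $r>0$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the class of all sets $E^h$, where $a>0$ is arbitrary and $h\ge0$ is nonincreasing and satisfies \eqref{tile}. Each of them lies in $[-A,A]\times[-b,b]$. Looking at vertical lines, one sees that it is a fundamental domain for the lattice generated by $(a,0)$ and $g=(A,b)$. As $a\to0$ or $a\to\infty$, these sets lie in thinner and thinner strips, and their energy tends to zero. By Helly's selection theorem, $\J_K$ has therefore a maximizer in $\mathcal T$. By Lemma \ref{height}, it suffices to show that every maximizer $E$ is a regular hexagon.

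On $E$ we have $|bx-Ay|\le1$, so that $E$ lies in a strip of width $2/|g|$ parallel to $g$. We symmetrize $E$ in the direction of $g$, and then in the orthogonal direction. By Lemma \ref{height}, applied with $|g|$ in place of $a$, the result is a rotated element of $\mathcal T$. By maximality and central symmetry, $E$ coincides with its symmetral in the direction of $g$. Its sections in this direction have length at most $|g|$, so $|z\cdot g|\le|g|^2/2$ on $E$. Hence
\[
E\subseteq\big\{|x|\le A,\ |y|\le b,\ A|x|+b|y|\le|g|^2/2\big\}.
\]
The polygon on the right has unit area, so it coincides with $E$. It is a hexagon or a square, and it is symmetric about both axes and about $g^\perp$. Thus it is a regular hexagon or a square. Now $(-\frac12,\frac12)^2$ belongs to $\mathcal T$, with $g=(\frac12,1)$, and is not symmetric about $g^\perp$. So a square is not a maximizer.

The last assertion follows by taking $K=\chi_{B_r}+\eps e^{-|z|^2}$ and letting $\eps\to0$.
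\end{proof}

\subsection{The energies of the hexagon and of the disk}

For $r\le 2R$ we have $J_r(B)=P(r/2R)$, where
\[
P(x)=1+\tfrac2\pi\big[(4x^2-1)\arccos x-x(1+2x^2)\sqrt{1-x^2}\big],\quad
P'(x)=\tfrac{16}\pi x\big[\arccos x-x\sqrt{1-x^2}\big].
\]
We also set
\[
p(r):=\pi r^2-4R_0r^3+c\,r^4,\qquad c:=\tfrac34-\tfrac{\sqrt3\pi}{12}=0.29655\ldots
\]

\begin{lemma}\label{values}
We have $J_r(H)\ge p(r)$ for $r\le a_0$. Moreover $J_r(B)-J_r(H)\le\delta$, where one can take
\[
\delta=0.0052\ \text{ for all }r,\qquad \delta=0.0023\ \text{ for }\tfrac47\le r\le0.72,\qquad\delta=0.0007\ \text{ for }r\ge2R.
\]
\end{lemma}

\begin{proof}
We have $J_r(H)=\int_{B_r}|H\cap(H+v)|\,dv$. Write $v=\alpha e+\beta e'$, where $e,e'$ are unit vectors pointing to adjacent vertices. By symmetry it is enough to consider the sector $\alpha\ge\beta\ge0$, which is one of twelve. There the integrand vanishes for $\alpha+\beta>2R_0$, and otherwise
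\begin{equation}\label{cov}
|H\cap(H+v)|=\tfrac{\sqrt3}2\big[3R_0^2-2R_0(\alpha+\beta)+\alpha\beta+(\alpha-R_0)_+^2\big].
\end{equation}
For $r\le a_0$, dropping the last term and integrating gives $p(r)$.

Let $V_B=\chi_{B_r}*\chi_B$, which is radial, nonincreasing and $2R$-Lipschitz. Expanding the energy around the disk, as in \cite{christ}, we get
\[
J_r(B)-J_r(H)\le2\int V_B(\chi_B-\chi_H)+2|B\setminus H|^2\le4R\Big(\int_H|z|-\int_B|z|\Big)+2|B\setminus H|^2 .
\]
Here $\int_H|z|-\int_B|z|=R_0(\frac13+\frac14\log3)-\frac23R<0.001072$. The set $B\setminus H$ consists of six circular segments, of total area less than $0.03724$. This gives the first value of $\delta$.

The power series $J_r(B)=\pi r^2-\frac43\pi Rr^3+\frac{\pi}{30R}r^5+\dots$ has nonnegative coefficients from the fifth power on. Hence $(J_r(B)-p(r))/r^2$ is convex on $[\frac47,0.72]$. Its values at the endpoints are less than $0.0065$ and $0.0043$. Bounding it by the chord gives the second value.

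Finally, let $r\ge2R$, so that $J_r(B)-J_r(H)\le1-J_{2R}(H)$. Put $\gamma=2R_0-\alpha-\beta$. The part of the sector where $|v|\ge2R$ and $\gamma\ge0$ lies in the triangle $\{\gamma,\beta\geq 0,\ \gamma/\gamma_1+\beta/\beta_1\le1\}$, with $\gamma_1=2R_0-2R$ and $\beta_1=R_0-(4R^2-3R_0^2)^{1/2}$. On this triangle \eqref{cov} equals $\frac{\sqrt3}2\gamma(\gamma+\beta)$. Therefore $1-J_{2R}(H)\le\frac38\gamma_1^2\beta_1(2\gamma_1+\beta_1)<0.0007$.
\end{proof}

\section{Proof of Theorem \ref{dist} for large radii}\label{sec:large}

In this section we prove \eqref{goal} for $r\ge4/7$. Since $J_r(H)=1$ for $r\ge2R_0$, we assume that $r<2R_0$.

We argue by contradiction. If \eqref{goal} fails, then for every $\eps>0$ Ekeland's principle gives $\ell\in\mathcal L_a$ such that $E:=E_\ell$ satisfies
\begin{equation}\label{almost}
J_r(E)>J_r(H),\qquad J_r(E_{\ell'})\le J_r(E)+\eps\|\ell'-\ell\|_1\quad\forall\,\ell'\in\mathcal L_a.
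\end{equation}
We shall show that, for $\eps$ small, $\ell$ vanishes outside an interval of length $2b$. This contradicts Proposition \ref{tworow}.

\subsection{A lower bound for the potential}

The potential $V(z)=|E\cap B_r(z)|$ is $2r$-Lipschitz, and is nonincreasing in $|x|$. Let $t(r)$ be the value of $V_B$ on $\partial B$, and set
\[
d(r):=\big(12\,\delta r^2/\pi\big)^{1/3},
\]
where $\delta$ is given by Lemma \ref{values}, with $\delta=0.0007$ if $r>2R$.

\begin{lemma}\label{potential}
For almost every $y$ with $\ell(y)>0$, we have $V(0,y)\ge t(r)-d(r)-\eps$.
\end{lemma}

\begin{proof}
Let $F=E\cap\{V>t\}$, and let $F^*\subseteq B$ be the centered disk of the same area. By the Riesz inequality,
$\int_F(V-t)\le\int_{F^*}(V_B-t)\le J_r(B)-t$. Since $\int_E(V-t)=J_r(E)-t$, we obtain
\begin{equation}\label{deficit}
\int_E(t-V)_+\le J_r(B)-J_r(E)\le\delta.
\end{equation}

Next we use a first variation, as in \cite[Section 4]{cfn}. Take $\ell'=\ell+\tau(\chi_{S+jb}-\chi_S)$ in \eqref{almost}, where $\ell$ is bounded away from zero on $S$, and let $\tau\to0^+$. We find that, for almost every $y$ with $\ell(y)>0$ and all $j\in\Z$,
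\[
V\big(\ell(y+jb)/2,\,y+jb\big)\le V\big(\ell(y)/2,y\big)+\eps\le V(0,y)+\eps=:\mu .
\]
Fix such a $y$, with $\sum_j\ell(y+jb)=a$, and let $|u|<b/2$ and $0<v<a/2$. At the points $(x,y+u+jb)$ with $|x|\ge\ell(y+jb)/2-v$ we have $V\le\mu+2r\sqrt{u^2+v^2}$. The remaining points of these lines have total length $\sum_j(\ell(y+jb)-2v)_+\le a-2v$. For almost every $u$ the set $E$ has total length $a$ on these lines, so the bound on $V$ holds on a part of $E$ of length at least $2v$. Consequently
\[
\int_E(t-V)_+\ge\int_{-b/2}^{b/2}\int_{-a/2}^{a/2}\big(t-\mu-2r\sqrt{u^2+v^2}\big)_+\,dv\,du .
\]
We have $d<0.295<rb$, and $2ra\ge J_r(E)>p(4/7)>0.59$. So the rectangle of integration contains the disk of radius $d/2r$. If $t-\mu>d$, the right side is then larger than $\pi d^3/(12r^2)=\delta$, against \eqref{deficit}.
\end{proof}

We divide the range of $r$ into five intervals. On each of them we let $\lambda=\lambda(r)$ be the affine function with the endpoint values listed below.
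\[
\begin{array}{c|c|c|c|c|c}
 &\text{interval}&\delta&t\text{ at left endpoint}&d\text{ at left endpoint}&\text{values of }\lambda\\ \hline
\mathrm{I}&[4/7,\,0.68]&0.0023&>0.3995&<0.1422&0.257,\ 0.365\\
\mathrm{II}&[0.68,\,0.72]&0.0023&>0.5328&<0.1597&0.373,\ 0.373\\
\mathrm{III}&[0.72,\,0.85]&0.0052&>0.5833&<0.2176&0.365,\ 0.492\\
\mathrm{IV}&[0.85,\,2R]&0.0052&>0.7462&<0.2431&0.503,\ 0.700\\
\mathrm{V}&[2R,\,2R_0]&0.0007&1&<0.1603&0.839,\ 0.839
\end{array}
\]
In all cases $t-d>\lambda$. Indeed, $t'=2r\arccos(r/2R)$ is concave and exceeds $1.188$ on $[\frac47,0.85]$, while $d'\le0.166$ on I and II, and $d'\le0.202$ on III and IV. On IV the function $t$ is concave and $t(2R)=1$. On V we have $t=1$ and $d<0.1603$ throughout. From now on we take $\eps<t-d-\lambda$.

\subsection{Exclusion of distant sections}

Suppose that $\ell$ does not vanish outside any interval of length $2b$. By Lemma \ref{potential}, after a vertical translation there are points $z_\pm=(0,\pm y_1)$, with $y_1\ge b\ge b_0$, such that the disks $B^\pm=B_r(z_\pm)$ satisfy
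\[
|E\cap B^\pm|\ge\lambda .
\]
Choose sets $S^\pm\subseteq E\cap B^\pm$ of area $\lambda$. We shall use the following fact, obtained by replacing two circles with their osculating parabolas. If two disks of radii $r_1,r_2$ have centers at distance $r_1+r_2-v$, their intersection has area at most
\begin{equation}\label{lens}
\tfrac43\big(2r_1r_2/(r_1+r_2)\big)^{1/2}v_+^{3/2}.
\end{equation}
We also note that $p$ is concave on $[\frac47,0.85]$, and that
\begin{equation}\label{pvalues}
p(4/7)>0.594,\qquad p(0.68)>0.735,\qquad p(0.72)>0.782,\qquad p(0.85)>0.900.
\end{equation}

\smallskip
{\it Interval} I. Let $E^\pm=E\cap\{\pm y>0\}\supseteq S^\pm$ and $m_\pm=|E^\pm|$. Let $m^2-e(m)$ be the value of $J_r$ on a disk of area $m$. The derivative $e'(m)$ is twice the area of the part of that disk at distance more than $r$ from a fixed boundary point. It increases with $m$, so $e$ is convex. By the Riesz inequality,
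\[
J_r(E^+)+J_r(E^-)\le m_+^2+m_-^2-2e(1/2).
\]
With $\zeta=2r-b_0$, we have
\[
J_r(B^+,\{y<0\})\le\iint_{\substack{u,v>0\\u+v<\zeta}}4\sqrt{u(2r-u)\,v(2r-v)}\,du\,dv\le\tfrac\pi6\zeta^3\big(2r-\tfrac38\zeta\big)=:I,
\]
where we used $\sqrt{(2r-u)(2r-v)}\le2r-\frac{u+v}2$. Hence $J_r(E^+,E^-)\le(m_+-\lambda)(m_--\lambda)+2I$, and
\[
J_r(E)\le1-2e(1/2)-2\lambda(1-\lambda)+4I .
\]
The quantity $2e(1/2)=\frac12\big(1-P(r\sqrt{\pi/2})\big)$ is convex in $r$ on this interval. Its tangent at $r=0.6$ lies above the affine function with endpoint values $0.062$ and $0.004$. Replacing $2e(1/2)$ by this function, we bound $J_r(E)$ by a convex function of $r$, whose endpoint values are less than $0.578$ and $0.732$. By \eqref{pvalues} we get $J_r(E)<p(r)\le J_r(H)$, against \eqref{almost}.

\smallskip
{\it Intervals} II {\it and} III. Let $\zeta=3r-2b_0$. Using \eqref{lens} twice, we find
\[
J_r(B^+,B^-)\le\int_{B^+}\tfrac43\sqrt r\,(2r-|z-z_-|)_+^{3/2}dz
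\le\int_0^\zeta2\sqrt{r(\zeta-v)}\cdot\tfrac43\sqrt{\tfrac{4r}3}\,v^{3/2}dv=\frac{\pi r\zeta^3}{3\sqrt3}.
\]
The sets $S^\pm$ are disjoint. Counting the pairs at distance at least $r$ with one point in each of them, we get
\[
J_r(E)\le1-2\lambda^2+\frac{2\pi r\zeta^3}{3\sqrt3}.
\]
Replace $\lambda^2$ by its tangent at the left endpoint. The resulting bound is convex in $r$. Its endpoint values are less than $0.727$ and $0.746$ on II, and less than $0.757$ and $0.885$ on III. Again $J_r(E)<p(r)$, a contradiction.

\smallskip
{\it Intervals} IV {\it and} V. We must have $|E\cap B^+\cap B^-|\ge2\lambda-1$. On IV, by \eqref{lens}, the left side is at most $\frac43\sqrt{2R}\,(2r-2b_0)_+^{3/2}$. This convex function vanishes at $0.85$ and is less than $0.36$ at $2R$, so it is less than $2\lambda-1$. On V the left side is at most $a_0(4R_0-2b_0)=\frac23<2\lambda-1$.

\smallskip
In every case we have reached a contradiction, and \eqref{goal} is proved for $r\ge4/7$. \qed

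\section{Proof of Theorem \ref{dist} for small radii}\label{sec:small}

In this section $r\le4/7$, and we prove that $J_r(E^h)\le p(r)$. This implies \eqref{goal}.

We divide all lengths by $r$, keeping the names $a,b,A,\ell,h$; condition \eqref{R} is unchanged. Setting $A_0=a_0/2r$, we now have
\begin{equation}\label{param}
A\le A_0,\qquad A_0\ge0.94,\qquad \int_0^Ah=M:=\frac{bA}2=\frac{\sqrt3}2A_0^2\ge\frac{49}{64},\qquad b\ge\sqrt3A_0,
\end{equation}
and the inequality to be proved becomes
\begin{equation}\label{goal2}
J_1(E^h)\le r^{-4}p(r)=\pi ab-\tfrac8{\sqrt3}A_0+c .
\end{equation}

\subsection{A linear bound and its remainder}

For $u\ge u'\ge0$ and $w\ge0$, let $F(u,u',w)$ be the area of the set $\{|y|<u,\ |y'|<u',\ |y-y'|<w\}$. A direct computation shows that, for every $\rho\in[0,w]$,
\begin{equation}\label{F}
F=2(w-\rho)u+2(w+\rho)u'-(w^2-\rho^2)-N,
\end{equation}
where
\begin{equation}\label{N}
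\begin{aligned}
N&=(u-u'-\rho)^2-(u-u'-w)_+^2-(w-u-u')_+^2\\
&=(w-\rho)(2u-2u'-w-\rho)+(w-u+u')_+^2-(w-u-u')_+^2 .
\end{aligned}
\end{equation}
The remainder $N$ satisfies
\begin{align}
N&\ge(w-\rho)(2u-2u'-w-\rho),\quad\text{with equality if }u'=0,\label{N1}\\
N&\ge(2u-w-\rho)(w-\rho-2u')_+ .\label{N2}
\end{align}
The first inequality is clear. For the second one, if $2u'<w-\rho$, then $N$ is convex in $u$ and equals the right side for $u'\le u\le w-u'$. If $2u'\ge w-\rho$, then $w-u-u'\le\rho-u+u'$, and $N\ge0$ by the first line of \eqref{N}.

From now on $w(\xi)=\sqrt{(1-\xi^2)_+}$. For $0<x<x'<A$ we put
\[
w_\pm=w(x'\pm x),\qquad\rho_\pm=\min\big\{w_\pm,(x'-x)/\sqrt3\big\},
\]
and we let $N_\pm$ be the corresponding remainders, with $u=h(x)$ and $u'=h(x')$. The number $1/\sqrt3$ is the slope of the upper sides of a regular hexagon with two vertical sides. Slicing $E^h$ vertically and using \eqref{F}, we get
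\begin{equation}\label{split}
J_1(E^h)=\Lambda-4\iint_{x<x'}(N_++N_-),\qquad
\Lambda:=8\int_0^Avh-4\sum_\pm\iint_{x<x'}(w_\pm^2-\rho_\pm^2),
\end{equation}
where $v(x)$ is the area of the intersection of the unit disk centered at $(x,-x/\sqrt3)$ with the set $\Omega=\{(x',y'):|x'|<A,\ y'<-|x'|/\sqrt3\}$.

\begin{lemma}\label{linear}
If $a\le1$, then \eqref{goal2} holds. If $a\ge1$, then $\Lambda\le r^{-4}p(r)$.
\end{lemma}

\begin{proof}
Let $a\le1$. Since $F\le4wu'$, we have $J_1(E^h)\le\int_\R q(\ell)\,dy$, where $q(l)=4\int_0^l(l-\xi)w(\xi)\,d\xi$. The function $q$ is convex, with $q(0)=0$ and $q(1)=\pi-\frac43$. So $J_1(E^h)\le(\pi-\frac43)ab$. On the other hand $r^{-4}p(r)=(\pi-4R_0r+cr^2)ab$, and $4R_0r-cr^2<1.33$.

Let $a\ge1$. The set $\Omega$ is obtained from the half-plane $\{y'<-x'/\sqrt3\}$ by removing three disjoint sectors of opening $\pi/3$, one at each vertex of $\Omega$. Thus
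\[
v(x)=\tfrac\pi2-W(x)-W(A-x)-Y(x),\qquad W(x)=\int_0^1\Big(w(\xi)-\frac{\xi+2x}{\sqrt3}\Big)_+d\xi,
\]
where $Y$ is the contribution of the sector lying in $\{x'<-A\}$. As $x$ increases, the center of the disk can approach a point of this sector only if their distance exceeds $2(A+x)\ge1$. So $Y$ is nonincreasing, and $\int Y(h-\frac b2)\ge0$ by Chebyshev's inequality. The function $W(x)+W(A-x)$ is convex and symmetric about $A/2$. By Lemma \ref{height}, its integral against $h-\frac b2$ is also nonnegative. Hence
\[
8\int_0^Avh\le4b\int_0^Av=2b\int_{-A}^A\int_{-A}^Aw(x-x')\,dx\,dx'=\pi ab-\tfrac43b .
\]
Next, $w_-^2-\rho_-^2=(1-\frac43(x'-x)^2)_+$, which gives $4\iint(w_-^2-\rho_-^2)\ge\frac4{\sqrt3}A-\frac34$. Moreover $w_+^2-\rho_+^2=(1-\frac43(x^2+xx'+x'^2))_+$. Four times the integral of this function over $\{0<x<x'<\infty\}$ is $\sqrt3\pi/12$, and the part $x'>A$ contributes at most
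\[
\frac{16}3\int_A^\infty\!\!\int_0^\infty\big(\tfrac34-x'^2-xx'\big)_+dx\,dx'\le\frac4{9A^2}\big(\tfrac34-A^2\big)_+^3\le\frac{2(A_0-A)^2}A .
\]
In the last step we used $A\ge\frac12$ and $A_0\geq\frac{\sqrt3}2$. Since $\frac43b+\frac4{\sqrt3}A=\frac8{\sqrt3}A_0+\frac4{\sqrt3}(A_0-A)^2/A$, the conclusion follows.
\end{proof}

\begin{lemma}\label{plus}
For almost every $x'\in(0,A)$ we have $\int_0^{x'}N_+\,dx\ge0$.
\end{lemma}

\begin{proof}
Let $q(x)=w_+-\rho_+$. This function is nonincreasing where $x+x'\ge\frac12$, and $w_++\rho_+\le2/\sqrt3$. If $x'\ge\frac12$, the claim follows from \eqref{N2} and Chebyshev's inequality, since the mean of $2h$ on $(0,x')$ is at least $b>2/\sqrt3$. If $h(x')\ge\frac12$, then $N_+\ge0$ by \eqref{N2}.

Assume that $x'<\frac12$ and $h(x')<\frac12$. By \eqref{param},
\[
\int_0^{x'}\big(h(x)-h(x')\big)dx\ge M-\frac A2>0.29 .
\]
On $(0,x')$ the function $q$ is concave, with $q(0)\ge1/\sqrt3$ and $q'\le1/\sqrt3$. Hence $q\le q(0)(\frac32-x')$. Let $\bar q$ be its mean, and let $m=\min\{q(0),\bar q\}$. Then $x'\bar q\le m/2$, and $\int_0^xq\ge mx$ for $x\le x'$ by concavity. Since $h$ is nonincreasing, \eqref{N1} gives $\int_0^{x'}N_+\ge0.58\,m-m/\sqrt3\ge0$.
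\end{proof}

It remains to deal with $N_-$. Let $\xi_0=\sqrt3/2$. If $x'-x\ge\xi_0$, then $\rho_-=w_-$, and $N_-\ge0$ by \eqref{N1}. We therefore define
\[
T(h):=\iint_{\Sigma}N_-\,dx\,dx',\qquad\Sigma:=\{0<x<x'<A,\ x'-x<\xi_0\}.
\]
By \eqref{split} and Lemmas \ref{linear} and \ref{plus}, inequality \eqref{goal2} is a consequence of the following result.

\begin{proposition}\label{key}
Let $\mathcal C$ be the class of nonnegative nonincreasing functions in $L^1(0,A)$ which satisfy \eqref{R}. Then $T(h)\ge0$ for every $h\in\mathcal C$.
\end{proposition}

Note that $\int h\ge M$ for $h\in\mathcal C$, where equality is no longer required. For the proof we set
\[
\omega(\xi)=\big(w(\xi)-\xi/\sqrt3\big)_+,\qquad\psi(y)=\int_y^\infty\omega,\qquad\Psi(y)=\int_y^\infty\psi .
\]
These functions vanish beyond $\xi_0$, and $\psi(0)=\pi/6$, $\Psi(0)=1/6$. On $[0,\xi_0]$ the function $\omega$ is concave and decreasing, and
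\begin{equation}\label{elem}
1-\tfrac23\xi^2\le w\le1-\tfrac12\xi^2,\qquad1-\frac{\xi}{\xi_0}\le\omega\le1-\tfrac43\xi^2,\qquad\Psi(\xi)\le\frac{2(\xi_0-\xi)^3}{3\sqrt3}.
\end{equation}
Given $h\in\mathcal C$, we denote by $(0,L)$ the interval where $h>0$, and we put $s=A-L$.

\begin{lemma}\label{long}
If $s\ge\sigma_0:=\min\{\xi_0,A/2\}$, then $T(h)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{N1},
\[
T(h)\ge2\int_0^Ah(x)\big[\psi(x)-\psi(A-x)\big]dx-\int_0^A(A-\xi)\big(1-\tfrac43\xi^2\big)_+d\xi .
\]
The bracket is nonincreasing and vanishes on $[\sigma_0,A-\sigma_0]$. Moreover $h=0$ on $(A-\sigma_0,A)$, so $\int_0^\sigma h\ge b\sigma$ for $\sigma\le\sigma_0$. Hence the first term is at least $2b\int_0^{A/2}\int_0^{A/2}\omega(y+y')\,dy\,dy'$.

If $A\ge\xi_0$, this double integral equals $\frac16-2\Psi(A/2)$. Since $b\ge\sqrt3A$, \eqref{elem} gives $T(h)\ge\frac3{16}-\frac83A(\xi_0-A/2)_+^3\ge0$. If $A\le\xi_0$, the double integral is at least $A^2/8$ by \eqref{elem}, and $T(h)\ge\frac A2(M-A+\frac29A^3)>0$.
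\end{proof}

\subsection{An outward variation}

We now start the proof of Proposition \ref{key}. The idea is that, if $T(h)$ were negative, one could make it still more negative by moving $h$ away from an affine function of slope $-1/\sqrt3$.

Suppose that $T$ takes a negative value. The class $\mathcal C$ is closed in $L^1$. By \eqref{N}, $N$ is bounded below and has a bounded continuous gradient in $(u,u')$. Ekeland's principle, applied to $T(h)+\eps\int h$ with $\eps$ small, gives $h\in\mathcal C$ such that
\begin{equation}\label{eke}
T(h)+\eps\Big(\int h+M\Big)<0,\qquad T(\tilde h)\ge T(h)-2\eps\|\tilde h-h\|_1\quad\forall\,\tilde h\in\mathcal C.
\end{equation}
By Lemma \ref{long} we have $s<\min\{\xi_0,A/2\}$. On $(0,L)$ we define
\[
h_1(x)=\frac ML+\frac{L/2-x}{\sqrt3},\qquad g=h_1(L),\qquad\eta=h-h_1 ,
\]
so that $\int_0^Lh_1=M$. Since $L\le L_0:=A_0-s$, we have
\[
g\ge\frac{M}{L_0}-\frac{L_0}{2\sqrt3}=\frac{L_0}{\sqrt3}+\sqrt3s+\frac{\sqrt3s^2}{2L_0}\ge\frac{A_0+2s}{\sqrt3}+\frac{\sqrt3s^2}{2A_0}.
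\]
We minimize the third expression over $L_0$. In the last one we may replace $A_0$ by $0.94$, because $A_0\ge0.94$ and $0.94A_0\ge\frac32s^2$. This gives
\begin{equation}\label{g}
g\ge(\sqrt2+\sqrt3)s,\qquad g\ge0.542+\tfrac2{\sqrt3}s+0.92s^2 .
\end{equation}

The function $\eta$ need not be monotone, so we modify it. Let $Q(x)=\int_0^x\eta$, let $\widehat Q$ be its least concave majorant on $[0,L]$, and let $\phi=\widehat Q'$, extended by zero to $(L,A)$. We call {\it blocks} the components of $\{\widehat Q>Q\}$. On a block $\phi$ equals the mean of $\eta$, and elsewhere $\phi=\eta$ almost everywhere in $(0,L)$. If $x$ lies in a block $(\alpha,\beta)$, then $\phi(x)$ is at most the mean of $\eta$ on $(x,\beta)$. It follows that
\begin{equation}\label{phi1}
\|\phi\|_1\le\int h+M,\qquad\phi\le h-g\ \text{ a.e. on }(0,L).
\end{equation}
Integrating by parts on each block, we also get
\begin{equation}\label{phi2}
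\int_0^Lq\,(\eta-\phi)\ge0\qquad\text{if $q$ is bounded, and nondecreasing on each block.}
\end{equation}

\begin{lemma}\label{admissible}
For every $\tau>0$ the function $h_\tau=(h+\tau\phi)_+$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
It is nonnegative and nonincreasing. So it is enough to show that $\Phi(\sigma):=\int_0^\sigma\phi+\int_{A-\sigma}^A\phi\ge0$ for $\sigma\le A/2$. Since $\widehat Q(0)=0$ and $\widehat Q(L)=\int h-M\ge0$, we have $\widehat Q\ge0$. This settles the cases $\sigma\le s$ and $\sigma=A/2$.

For $s\le\sigma\le A/2$ we have $\Phi(\sigma)=\widehat Q(\sigma)+\widehat Q(L)-\widehat Q(A-\sigma)$. If $A-\sigma$ is not in a block, \eqref{R} gives
\[
\Phi(\sigma)\ge Q(\sigma)+Q(L)-Q(A-\sigma)\ge b\sigma-M+(A-2\sigma)h_1(A/2)\ge0,
\]
because $h_1(A/2)=\frac b2+\frac s2(\frac bL-\frac1{\sqrt3})\ge\frac b2$. On each of the remaining intervals $\Phi$ is concave, and it is nonnegative at the endpoints.
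\end{proof}

As $\tau\to0^+$, the quotient $(h_\tau-h)/\tau$ tends to $\phi$ in $L^1$. Let $T'$ be the derivative of $T(h_\tau)$ at $\tau=0^+$. By \eqref{eke} and \eqref{phi1},
\begin{equation}\label{negative}
T(h)-\tfrac12T'<0 .
\end{equation}

\subsection{Conclusion}

We contradict \eqref{negative} by means of two lemmas. For $y\ge0$ we put $f(y)=\int_0^s\omega(y+y')\,dy'$, which is nonincreasing.

\begin{lemma}\label{euler}
We have
\begin{equation}\label{lower}
T(h)-\tfrac12T'\ge2Mf(L)+\int_0^L\big(f(y)-f(L)\big)\Big(\frac{11}{24}+g+\frac y{\sqrt3}\Big)dy-\frac s{\sqrt3}.
\end{equation}
\end{lemma}

\begin{proof}
The left side is an integral over $\Sigma$. We write $\xi=x'-x$.

\smallskip
{\it Step 1: pairs with $x'>L$.} Here \eqref{N1} is an equality, both for $h$ and for $h_\tau$. The integrand is therefore $\omega(\xi)(2h(x)-\phi(x))-(1-\frac43\xi^2)$. Now $2h-\phi=h+h_1+(\eta-\phi)$ on $(0,L)$, and $\int_0^{\xi_0}(1-\frac43\xi^2)\,d\xi=1/\sqrt3$. By \eqref{phi2}, with $q(x)=f(L-x)$, these pairs contribute at least
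\begin{equation}\label{step1}
\int_0^Lf(y)\,(h+h_1)(L-y)\,dy-\frac s{\sqrt3}.
\end{equation}

\smallskip
{\it Step 2: pairs with $x'<L$.} Call this set $\Sigma_L$. Let $\Theta(u)=u^2-(u-\omega(\xi))_+^2$, a convex function of $u$, and put $\Delta\eta=\eta(x)-\eta(x')$ and $\Delta\phi=\phi(x)-\phi(x')\ge0$. By the first line of \eqref{N}, the integrand is
\[
\Theta(\Delta\eta)-\tfrac12\Theta'(\Delta\eta)\Delta\phi+\big(w(\xi)-h(x)-h(x')\big)_+\big[(h-\phi)(x)+(h-\phi)(x')-w(\xi)\big].
\]
We claim that the first two terms together have nonnegative integral. We have $\Theta'(u)u'\le\Theta(u)+\Theta(u')$ for $u'\ge0$. This is clear if $u\le0$; otherwise, with $m=\min\{u,\omega(\xi)\}$, it follows from $\Theta(u)\ge m^2$ and $\Theta(u')\ge2mu'-m^2$. So it is enough to compare the integrals of $\Theta(\Delta\eta)$ and $\Theta(\Delta\phi)$. By convexity,
\[
\iint_{\Sigma_L}\big[\Theta(\Delta\eta)-\Theta(\Delta\phi)\big]\ge2\int_0^Lq\,(\eta-\phi),
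\]
where
\[
q(x)=\int_x^L\min\{\phi(x)-\phi(x'),\omega(x'-x)\}\,dx'-\int_0^x\min\{\phi(x')-\phi(x),\omega(x-x')\}\,dx' .
\]
When $x$ varies in a block, only the points $x'$ outside that block contribute. Since $\omega$ is nonincreasing, $q$ is nondecreasing on the block, and the claim follows from \eqref{phi2}. By \eqref{phi1}, the contribution of $\Sigma_L$ is thus at least
\[
Z:=(2g-1)\iint_{\Sigma_L}\big(w(\xi)-h(x)-h(x')\big)_+ .
\]

\smallskip
{\it Step 3: a lower bound for $Z$.} Fix $y'\in(0,s)$, and let $l=\min\{L,\xi_0-y'\}$. On $(0,l)$ consider the function $u(y)=\omega(y+y')-\omega(L+y')$, and let $U$ be its integral. It is concave and decreasing, and $u(l)=0$. By concavity and \eqref{elem},
\[
\frac{u(y)u(\tilde y)}U\le\frac{2u(0)}l\le\frac{2\omega(y')}{\xi_0-y'}\le\frac4{\sqrt3}+\frac83y' .
\]
By \eqref{g}, the integral of the last expression over $y'\in(0,s)$ is at most $2g-1$. Hence
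\[
Z\ge\int_0^s\frac12\int_0^l\!\int_0^l\frac{u(y)u(\tilde y)}U\big[w(y-\tilde y)-h(L-y)-h(L-\tilde y)\big]dy\,d\tilde y\,dy' .
\]
The function $u(y)+u(l-y)$ is nonincreasing in $|y-l/2|$. So the probability density $u/U$ has variance at most $l^2/12\le1/16$. By \eqref{elem}, the mean of $w(y-\tilde y)$ for the product density is at least $11/12$. Integrating in $y'$, we obtain
\[
Z\ge\int_0^L\big(f(y)-f(L)\big)\Big(\frac{11}{24}-h(L-y)\Big)dy .
\]
We add this to \eqref{step1}. Since $\int_0^L(h+h_1)\ge2M$ and $h_1(L-y)=g+y/\sqrt3$, we get \eqref{lower}.
\end{proof}

\begin{lemma}\label{numbers}
The right side of \eqref{lower} is nonnegative.
\end{lemma}

\begin{proof}
Set $\kappa=1+1.154s+0.92s^2$ if $s\le\frac12$, and $\kappa=0.458+3.146s$ if $s>\frac12$. Then $\kappa\le\frac{11}{24}+g$ by \eqref{g}. Let $\Gamma(y)=\kappa y+y^2/(2\sqrt3)$. Integrating by parts, we see that the first two terms on the right of \eqref{lower} sum to at least
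\[
\int_0^\infty\min\{\Gamma,2M\}\,(-f')=\int_0^\infty f\,\Gamma'-\int_{\{\Gamma>2M\}}f\,\Gamma'=:I_1-I_2 .
\]

We first bound $I_2$. Since $s<A_0/2$, we have $2M\ge\max\{\frac{49}{32},4\sqrt3s^2\}$. It follows that $\Gamma(\xi_0)-2M\le0.251$ for all $s$, and that $\Gamma(\xi_0)\le2M$ unless $0.3<s<0.56$. If $\Gamma(\xi_0)\le2M$, then $I_2=0$. Otherwise $1.518\le\kappa\le2.22$, so that $1.94\le\Gamma'\le2.72$ on $[\xi_0-0.13,\xi_0]$. Then $\Gamma(\xi_0-0.13)\le2M$, and $I_2\le2.72\,\Psi(\xi_0-0.13)<0.0024$ by \eqref{elem}.

Next, $I_1=\kappa\int_0^s\psi+\frac1{\sqrt3}\int_0^s\Psi$. Integrating the bounds on $w$ in \eqref{elem}, we get for $s\le\frac12$
\[
\int_0^s\psi\ge s\,(0.5235-0.5s+0.096s^2+0.041s^3),\qquad
\frac1{\sqrt3}\int_0^s\Psi\ge s\,(0.096-0.152s+0.087s^2).
\]
Hence, for $s\le\frac12$,
\[
I_1\ge s\,(0.6195-0.048s+0.087s^2-0.309s^3+0.135s^4)\ge0.587s,
\]
because the polynomial in parentheses is decreasing on $[0,\frac12]$. Thus $I_1-s/\sqrt3\ge0.0096s\ge I_2$. For $\frac12<s<\xi_0$ we use the above bounds for the two integrals at $s=\frac12$, and find
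\[
I_1-\frac s{\sqrt3}\ge0.1513\,\kappa+0.0208-\frac s{\sqrt3}\ge0.09-0.102s .
\]
This is positive, and it exceeds $0.03$ for $s<0.56$. So it is again at least $I_2$.
\end{proof}

Lemmas \ref{euler} and \ref{numbers} contradict \eqref{negative}. This proves Proposition \ref{key}, hence \eqref{goal2}, and completes the proof of Theorem \ref{dist}. \qed

\section{Optimal tilings for general kernels}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{main}]
By scaling we may assume that $m=1$. There is a nonnegative measure $\nu$ on $(0,\infty)$ such that $k(t)=\nu((t,\infty))$ for almost every $t$. For every set $E$ of unit area we then have
\[
\Per_K(E)=\int_0^\infty\big(\pi r^2-J_r(E)\big)\,d\nu(r),
\]
and this quantity is finite for $E=H$. The inequality follows from Theorem \ref{dist}.

Assume now that $k$ is strictly decreasing on $(0,2R_0)$, and that equality holds. The support of $\nu$ contains $(0,2R_0]$, and $J_r$ is continuous in $r$. Hence $J_r(D)=J_r(H)$ for $r\le2R_0$. In particular $J_{2R_0}(D)=1$, so that $J_r(D)=J_r(H)$ for all $r$, and the essential diameter of $D$ is at most $2R_0<2b_0$. The profile $\ell$ of $D$ in the direction of a shortest vector of $G$ thus satisfies the assumption of Proposition \ref{tworow}. For the kernel $K_0(z)=e^{-|z|^2}$ we obtain
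\[
\J_{K_0}(H)=\J_{K_0}(D)\le\J_{K_0}(E_\ell)\le\J_{K_0}(H).
\]
Therefore $D$ is a translate of $E_\ell$, and $E_\ell$ is a regular hexagon.
\end{proof}

\begin{remark}
The inequality in Theorem \ref{dist} also holds for the fundamental densities of \cite{cfn}, that is, for functions $0\le u\le1$ with $\sum_{g\in G}u(\cdot+g)=1$. Indeed $\ell(y)=\int u(x,y)\,dx$ is again a profile, and the energy of $u$ is at most $J_r(E_\ell)$, by the Riesz inequality and the bathtub principle on horizontal lines.
\end{remark}

\begin{remark}
Radial symmetry of the kernel cannot be weakened to evenness. Let $K$ be strictly decreasing as in Theorem \ref{main}, and let $S$ be a linear map of determinant $1$ which is not an isometry. By a change of variables, the solutions of \eqref{iso} for $K\circ S$ are exactly the images under $S^{-1}$ of the regular hexagons of area $m$, and none of them is regular.
\end{remark}

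Our proof uses the lattice structure in an essential way, through the class $\mathcal L_a$. It does not decide whether the honeycomb minimizes $\Per_K$ among all partitions of the plane into cells of equal area.

\end{document}
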